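\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\heading}[1]{\medskip\begin{center}\textsc{#1}\end{center}}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\textbf{The topological zeta functions of meromorphic germs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\emph{\textbf{Abstract.---} For every $n\ge2$ we determine exactly which rational functions are topological zeta functions of meromorphic germs in $n$ variables. We give a geometric criterion for integral poles of order $n-1$ smaller than $-1$, and we show that poles of lower order are subject to no restriction beyond being negative and rational.}}

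\heading{0. Introduction}

The topological zeta function of a holomorphic germ on $(\C^n,0)$ is computed from an embedded resolution \cite{DL}, but most of its apparent poles cancel. Two problems are attached to this cancellation. The monodromy conjecture asks whether the surviving poles give eigenvalues of monodromy. The second problem is to say which poles survive, and which rational functions result.

For plane curves, Veys reads the poles off the resolution graph \cite{Ve}. In higher dimension several restrictions are known. A pole of order $n$ has the form $-1/m$ \cite{LV} and equals minus the log canonical threshold \cite{NX}, and no pole is smaller than $-n/2$ \cite{Se}. Rodrigues describes geometrically the poles of order $n$ and $n-1$ of Hodge and motivic zeta functions \cite{Ro}. The monodromy conjecture has recently been proved for poles of these two orders \cite{E} and for those coming from the log canonical model \cite{BSZ}.

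Gonz\'alez Villa and Lemahieu \cite{GVL} introduced the topological zeta function $Z_{top,f}$ of a meromorphic germ $f=P/Q$. They proved the monodromy conjecture for plane germs, with the monodromy of \cite{GLM}. They also found an example in which the criterion of Veys fails, and this left open what the poles of $Z_{top,f}$ can be. We answer this question in every dimension, and we determine the possible principal parts as well. The \emph{leading coefficient} of $Z$ at a pole $s_0$ of order $k$ is $\lim_{s\to s_0}(s-s_0)^kZ(s)$.

\begin{theorem}\label{main}
Let $n\ge2$. A function $Z\in\Q(s)$ is the topological zeta function of a meromorphic germ on $(\C^n,0)$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $Z$ vanishes at infinity, and its poles are negative rational numbers of order at most $n$.
\item[(b)] Every pole of order $n$ is of the form $-1/m$ with $m$ a positive integer, and has positive leading coefficient.
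\item[(c)] Every pole of order $n-1$ in $\{-2,-3,\dots\}$ has negative leading coefficient.
\item[(d)] If $n=2$ and $Z\ne0$, the largest pole is at least $-1$ and has positive leading coefficient.
\end{enumerate}
\end{theorem}

Thus there can be any number of poles of maximal order, and the poles have no lower bound. For $n\ge3$ a germ with a very complicated resolution can have zeta function zero. In the plane, any finite set of non-integral poles can be cancelled by distant parts of the resolution graph (Corollary \ref{cancel}). Condition (c) comes from a sign rule that forbids such cancellation at the integers smaller than $-1$. The same rule gives a criterion of Veys type for twisted topological zeta functions in all dimensions (Theorem \ref{criterion}).

We do not settle the monodromy conjecture of \cite{GVL} for $n\ge3$, and Theorem \ref{main} makes no claim about motivic zeta functions.

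Section 1 fixes the notation, and Section 2 proves that the four conditions are necessary. In Section 3 we introduce two operations on germs whose effect on the zeta function is explicit. They are used in Sections 4 and 5 to prove sufficiency for $n\ge3$ and for $n=2$.

\heading{1. Zeta functions of meromorphic germs}

Let $f=P/Q$ be a nonzero meromorphic germ on $(\C^n,0)$. Let $\pi:X\to\mathcal U$ be a modification of a small neighbourhood of $0$, obtained by blowing up smooth connected centres having normal crossings with the successive exceptional divisors. Assume that the exceptional locus and the total transform of $\{PQ=0\}$ lie in a simple normal crossing divisor $\bigcup_{i\in S}E_i$. Let $N_i\in\mathbb Z$ and $\nu_i-1\ge0$ be the orders along $E_i$ of $f\circ\pi$ and of $\pi^*(dx_1\wedge\dots\wedge dx_n)$. We call $\ell_i=N_is+\nu_i$ the \emph{linear form} of $E_i$. If $N_i>0$, we call $\nu_i/N_i$ its \emph{ratio}. Put $E_I=\bigcap_{i\in I}E_i$, $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$, and
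\[
T_f(s)=\sum_{I\subset S}\chi\bigl(E_I^\circ\cap\pi^{-1}\{0\}\bigr)\prod_{i\in I}\frac1{\ell_i}.
\]
This is the two-sided zeta function of Veys and Z\'u\~niga-Galindo \cite{VZ}. As in \cite{DL}, it does not depend on the modification on which the divisor has simple normal crossings. It equals $1$ if $f$ is a unit.

We call $\pi$ an \emph{embedded resolution} of $f$ if moreover $f\circ\pi$ is a holomorphic map to $\mathbb P^1$. Then $Z_{top,f}$ is the part of the above sum in which $N_i>0$ for some $i\in I$ \cite{GVL}. Requiring in addition that $d\mid N_i$ for all $i\in I$ gives the twisted function $Z^{(d)}_{top,f}$, as in \cite{DL}. In particular $Z^{(1)}_{top,f}=Z_{top,f}$.

For a rational function $F$, let $[F]_-$ be the sum of its principal parts at negative real poles. On an embedded resolution, components with $N_i>0$ do not meet components with $N_i<0$. Hence
\begin{equation}\label{negative}
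Z_{top,f}=[T_f]_-.
\end{equation}
So we may compute on any normal crossing model, without resolving the indeterminacy of $f$.

The definition of $T_f$ also makes sense with another holomorphic top form in place of $dx$. By additivity of $\chi$, if $\rho$ is an intermediate modification, then $T_f$ is the Euler integral over $\rho^{-1}\{0\}$ of the local functions of $(f\circ\rho,\rho^*dx)$. Therefore, if $f\circ\rho$ is changed by a factor that is a unit outside finitely many points of $\rho^{-1}\{0\}$, then $T_f$ changes by the sum of the local changes at these points.

\heading{2. Restrictions on the poles}

Fix an embedded resolution of $f$. The first lemma is the divisibility property behind the theorem of Laeremans and Veys \cite{LV}.

\begin{lemma}\label{gcd}
Let $I\ne\emptyset$ and let $C$ be a component of $E_I$ with $\dim\pi(C)=\dim C$. Then $\gcd(\nu_i:i\in I)=1$.
\end{lemma}
\begin{proof}
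A non-exceptional component has $\nu_i=1$, so we may suppose that all $E_i$, $i\in I$, are exceptional. We argue by induction on the number of blow-ups. Let $E$ be the last exceptional divisor, and let its centre $B$ have codimension $c$. If $E$ is not among the $E_i$, $i\in I$, the induction hypothesis applies to the image of $C$.

Otherwise $C$ lies in the $\mathbb P^{c-1}$-bundle $E\to B$. The earlier divisors containing $B$ cut out independent hyperplanes in its fibres, and the other earlier divisors cut out unions of fibres. Since $C\to B$ is generically finite onto its image, exactly $c-1$ of the earlier divisors indexed by $I$ contain $B$, say $E_1,\dots,E_{c-1}$. If no further exceptional divisor contains $B$, then $\nu_E=\nu_1+\dots+\nu_{c-1}+1$ and we are done. If a further divisor $E_0$ contains $B$, then $\nu_E=\nu_0+\dots+\nu_{c-1}$. In that case the image of $C$ is a component of the intersection in which $E_0$ replaces $E$, and the greatest common divisor is unchanged.
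\end{proof}

\begin{lemma}\label{sign}
Let $g\ge0$ be an integer, and let $\alpha_1,\dots,\alpha_k\in\Q\setminus\{0,1\}$ satisfy $\sum_j(\alpha_j-1)=2g-2$. Put
\[
R=2-2g-k+\sum_{\alpha_j\in\mathbb Z}\frac1{\alpha_j}.
\]
Then $R\le0$, and $R<0$ if and only if $2-2g-k<0$.
\end{lemma}
\begin{proof}
Each $\alpha_j$ contributes $-1$ or $1/\alpha_j-1$ to $R-(2-2g)$, and this contribution is negative. This settles the case $g\ge1$.

Let $g=0$. If some $\alpha_j$ is not an integer, then at least two are not. These two contribute $-2$, so $R\le0$ with equality only for $k=2$. Suppose now that all $\alpha_j$ are integers. At least one is negative. If two are negative, then $R<0$, and the relation forces $k\ge3$. If only $\alpha_k=-b$ is negative, then $\sum_{j<k}(\alpha_j-1)=b-1$, and
\[
R=\sum_{j<k}(\alpha_j-1)\Bigl(\frac1b-\frac1{\alpha_j}\Bigr).
\]
For $k\le2$ this is zero. For $k\ge3$ we have $2\le\alpha_j<b$ for all $j<k$, so $R<0$.
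\end{proof}

Let $\gamma=c/d>0$ be in lowest terms, with $c\ge2$. A component of ratio $\gamma$ has $c\mid\nu_i$ and $d\mid N_i$. By Lemma \ref{gcd}, no $n$ such components meet. A \emph{$\gamma$-curve} is a connected component $C$ of an intersection of $n-1$ of them that meets $\pi^{-1}\{0\}$. Again by Lemma \ref{gcd}, $C$ is contained in $\pi^{-1}\{0\}$, so it is compact. To each point where $C$ meets another component $E_j$ we attach the nonzero number $\alpha_j=\nu_j-\gamma N_j$. The divisor $\sum N_iE_i$ is principal and $\sum(\nu_i-1)E_i$ is canonical, so adjunction gives the usual relation
\begin{equation}\label{adjunction}
\sum_j(\alpha_j-1)=2g(C)-2.
\end{equation}
Let $C^*$ be $C$ minus the points where $\alpha_j\ne1$.

\begin{theorem}\label{criterion}
Let $\gamma=c/d$ be as above. Then $-\gamma$ is a pole of order $n-1$ of $Z^{(d)}_{top,f}$ if and only if some $\gamma$-curve $C$ has $\chi(C^*)<0$. In that case the leading coefficient is negative.
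\end{theorem}
\begin{proof}
We have $d\mid N_j$ exactly when $\alpha_j\in\mathbb Z$. Hence a $\gamma$-curve $C\subset E_I$ contributes
\[
\Bigl(\prod_{i\in I}N_i\Bigr)^{-1}\Bigl(\chi(C^*)+\sum_{\alpha_j\in\mathbb Z\setminus\{1\}}\frac1{\alpha_j}\Bigr)
\]
to the coefficient of $(s+\gamma)^{1-n}$, and there are no other contributions. Apply (\ref{adjunction}) and Lemma \ref{sign}.
\end{proof}

Points with $\alpha_j=1$ are also discarded in the study of poles on normal surfaces in \cite{LMVV}. In \cite[Example 2]{GVL}, where the candidate $-3/5$ disappears from $Z_{top,f}$, Theorem \ref{criterion} shows that it is a pole of $Z^{(5)}_{top,f}$.

\medskip
\begin{proof}[Proof of necessity in Theorem \ref{main}]
Condition (a) follows from the definition. A pole $-\gamma$ of order $n$ comes from points where $n$ components of ratio $\gamma$ meet. Each point contributes $\prod N_i^{-1}>0$, and the numerator of $\gamma$ is $1$ by Lemma \ref{gcd}. This is (b). Condition (c) is the case $d=1$ of Theorem \ref{criterion}.

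For (d), choose a resolution with at least one blow-up, and let $\beta$ be the smallest ratio. As $Z_{top,f}\ne0$, the germ $f$ vanishes along some branch, so $\beta\le1$. If two components of ratio $\beta$ meet, then $-\beta$ is a double pole with positive leading coefficient. Otherwise $\alpha_j=\nu_j-\beta N_j>0$ for every neighbour of a component of ratio $\beta$. A branch of ratio $\beta$ then contributes $1/(N\alpha_j)>0$ to the residue. An exceptional curve of ratio $\beta$ with $k$ neighbours has $\sum\alpha_j=k-2$. Hence $k\ge3$, and its contribution is
\[
\frac1N\Bigl(2-k+\sum_j\frac1{\alpha_j}\Bigr)\ge\frac1N\Bigl(2-k+\frac{k^2}{k-2}\Bigr)>0.
\]
So $-\beta$ is the largest pole, and its residue is positive.
\end{proof}

\heading{3. Some constructions of meromorphic germs}

\noindent\textbf{(1) Notation.} For $\gamma\in\Q_{>0}$ and $m\in\mathbb Z$ put
\[
e_\gamma=\frac1{s+\gamma},\qquad h(m)=\frac1{ms+1}-1,\qquad
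h_\gamma(m)=h(m)|_{s=-\gamma}=\frac{\gamma m}{1-\gamma m}.
\]
All scalars below are rational. We call $f=P/Q$ \emph{balanced} if $P$ and $Q$ have the same multiplicity at $0$. Let $\cW_2$ be the set of functions $T_f-1$ with $f$ a balanced plane germ.

This set is closed under addition. Indeed, after a linear change of coordinates in one of two balanced germs $f_1,f_2$, their divisors have no common tangent. At every point of the first exceptional curve one of the two germs is then a unit. Hence $T_{f_1f_2}-1=(T_{f_1}-1)+(T_{f_2}-1)$, and the exceptional curves of each factor keep their linear forms.

\medskip
\noindent\textbf{(2) Splitting a branch.} Let $\rho$ be a normal crossing model of a balanced plane germ $f$. Consider a point lying on only one exceptional curve $E$, with linear form $\ell=Ns+\nu$. Choose coordinates there such that $E=\{z=0\}$ and $f\circ\rho=z^Nu^M\cdot\mathrm{unit}$. We allow $M=0$. The next lemma is the familiar computation for one edge of a Newton polygon.

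\begin{lemma}\label{split}
Let $p,q$ be coprime positive integers, and let $b,m_1,\dots,m_r$ be integers with $b+p\sum m_i=M$. There is a balanced germ $f'$ such that, along $\rho^{-1}\{0\}$ and up to units, $f'\circ\rho$ differs from $f\circ\rho$ only by the replacement of $u^M$ with
\[
u^b\prod_{i=1}^r(u^p-c_iz^q)^{m_i},
\]
where the $c_i\in\C^*$ are distinct. The branches $u^p=c_iz^q$ are resolved on an exceptional curve with linear form $\ell'=p\ell+q(Ms+1)$, and
\begin{equation}\label{change}
T_{f'}-T_f=\frac1{\ell'}\Bigl(p\,h(b)-p\,h(M)+\sum_i h(m_i)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $g_0$ and $g_i$ be reduced equations of the images of $C_0=\{u=0\}$ and $C_i=\{u^p=c_iz^q\}$. The divisor $C_i-pC_0$ has intersection number zero with every exceptional curve. Since the intersection matrix is negative definite, it is the divisor of $(g_i/g_0^p)\circ\rho$. Take $f'=f\prod(g_i/g_0^p)^{m_i}$.

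Resolve the chosen point by a regular subdivision of the quadrant containing the ray $(p,q)$. The curve of this ray has linear form $\ell'$, and its open part has Euler characteristic $-r$. The open parts of the other new curves have Euler characteristic zero. The terms from the two chains telescope, the corresponding cones having determinants $q$ and $p$. So the new local function is
\[
\frac1{\ell'}\Bigl(\frac q\ell+\frac p{bs+1}+\sum_i h(m_i)\Bigr).
\]
The old one is $\frac1{\ell(Ms+1)}=\frac1{\ell'}\bigl(\frac q\ell+\frac p{Ms+1}\bigr)$.
\end{proof}

We call this operation a \emph{splitting}, and the curve with form $\ell'$ its \emph{central curve}. If $M>0$ and $\ell(-1/M)\ne0$, then $\ell'=p\ell$ at $s=-1/M$. So the term $-p\,h(M)/\ell'$ cancels the pole that the old branch contributed there.

\medskip
\noindent\textbf{(3) Grafting.} The second operation raises the dimension.

\begin{lemma}\label{graft}
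Let $n\ge3$. Let $f_0$ be a balanced plane germ, and let $E_1,\dots,E_r$ be exceptional curves, not necessarily distinct, of a normal crossing model of $f_0$, with linear forms $\ell_j$. Let $g_1,\dots,g_r$ be balanced germs in $n-1$ variables. Then there is a balanced germ $f$ in $n$ variables with
\[
T_f=T_{f_0}+\sum_{j=1}^r\frac{T_{g_j}-1}{\ell_j}.
\]
\end{lemma}
\begin{proof}
Let $\rho:Y\to\mathcal U$ be the model. Choose general points $y_j,y_j'\in E_j$, all distinct, and smooth curve germs $C_j,C_j'$ transversal to $E_j$ at these points. Let $u_j$ be the quotient of reduced equations of $\rho(C_j)$ and $\rho(C_j')$. As in Lemma \ref{split}, the divisor of $u_j\circ\rho$ is $C_j-C_j'$. Thus $u_j\circ\rho$ is a holomorphic map to $\mathbb P^1$ near $\rho^{-1}\{0\}$, and its only zero on $\rho^{-1}\{0\}$ is $y_j$.

In general linear coordinates $(u,w)\in\C\times\C^{n-2}$, the germ $g_j$ is a unit times a quotient $G_j(u,w)$ of two Weierstrass polynomials in $u$ of the same degree. The function $G_j$ is holomorphic with value $1$ at every point $(u,0)$ with $u\in\mathbb P^1\setminus\{0\}$. Put
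\[
f(x,y,w)=f_0(x,y)\prod_jG_j\bigl(u_j(x,y),w\bigr).
\]
On $Y\times\C^{n-2}$, along $\rho^{-1}\{0\}\times\{0\}$, the quotient $f/f_0$ is a unit except at the points $(y_j,0)$. At $(y_j,0)$ there are coordinates $(z,u,w)$ in which, up to units, the function is $z^{N_j}g_j(u,w)$ and the form is $z^{\nu_j-1}dz\wedge du\wedge dw$. So the local function changes from $1/\ell_j$ to $T_{g_j}/\ell_j$.

Finally, a general line through $0\in\C^n$ lifts to a curve through a point $(y,0)$ with $y$ general on the first exceptional curve. There $f$ is a unit, so $f$ is balanced.
\end{proof}

For $n\ge3$, let $\cW_n$ be the set of all functions $T_f-1$ obtained in Lemma \ref{graft} with $r\ge0$ and $T_{g_j}-1\in\cW_{n-1}$. It is closed under addition, since we can multiply the germs $f_0$ as in paragraph (1). By induction $\cW_{n-1}\subset\cW_n$. For $n\ge2$ put
\[
\cZ_n=\{[W]_-:W\in\cW_n\}.
\]
By (\ref{negative}), $\cZ_n$ is an additive semigroup of topological zeta functions of germs in $n$ variables. We will show that it contains every function satisfying (a)--(d).

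\medskip
\noindent\textbf{(4) Stars.} Let $K\ge2$ and $M\ge0$ be integers. In the chart $x=z$, $y=z^{K-1}u$, the balanced germ $(y/(y-x^{K-1}))^M$ becomes $(u/(u-1))^M$, and the curve $z=0$ has linear form $K$. So this germ has $T-1=(h(M)+h(-M))/K$. A \emph{star} is the result of a splitting at $z=u=0$. By (\ref{change}), its topological zeta function is
\begin{equation}\label{star}
\left[\frac{q/K+p/(bs+1)+\sum_i h(m_i)}{pK+q(Ms+1)}\right]_-.
\end{equation}

Consider a star, possibly followed by further splittings of branches on central curves. Multiply $K$ and all the numbers $q$ by an integer $k$ prime to all the numbers $p$. This multiplies the linear forms of all central curves by $k$, and hence divides $T-1$ by $k$. Taking sums, we obtain the following \emph{scaling property} of the resulting zeta function $Z$:
\begin{quote}
$tZ\in\cZ_2$ for a dense set of $t>0$, and for every $t>0$ if all the numbers $p$ equal $1$.
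\end{quote}

Given $\gamma>0$ and integers $m_i$ with $M=\sum m_i>1/\gamma$, take $p=1$, $b=0$ and $K=q(\gamma M-1)$, with $q$ sufficiently divisible. We call this a \emph{simple star}. Its central curve has linear form $qM(s+\gamma)$, and its zeta function is $1/(qM)$ times
\[
\Phi_\gamma(m_1,\dots,m_r)=\Bigl[e_\gamma\Bigl(\frac{\gamma M}{\gamma M-1}+\sum_i h(m_i)\Bigr)\Bigr]_-.
\]
All positive multiples of this function lie in $\cZ_2$.

\begin{example}\rm
The germ $f=\frac{(y-x^2)(y-2x^2)}{(y-3x^2)(y-x)}$ is a simple star with $K=2$ and $q=M=1$. We find
\[
Z_{top,f}=\Phi_3(1,1,-1)=\frac1{s+1}-\frac9{4(s+3)}.
\]
The two signs are those required by (d) and (c).\hfill$\square$
\end{example}

\begin{lemma}\label{stock}
\begin{enumerate}
\item[(i)] $\cZ_2$ contains all positive multiples of $e_\gamma$ for $\gamma\le1$, and of $e_{1/m}^2$ for every positive integer $m$.
\item[(ii)] For $\gamma>1$,
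\[
\Phi_\gamma(1,1)=-\frac{2\gamma^2}{(\gamma-1)(2\gamma-1)}\,e_\gamma+\frac2{\gamma-1}\,e_1.
\]
\item[(iii)] If $\gamma M>2$, then $\Phi_\gamma(M+1,-1)$ is a linear combination of $e_\gamma$ and $e_{1/(M+1)}$, and the coefficient of $e_\gamma$ is negative.
\item[(iv)] Let $\gamma=c/d>1$ be in lowest terms, with $d\ge2$, and fix $K\ge2$ prime to $c-d$. Consider the star with
\[
M=1,\quad p=c-d,\quad q=dK,\quad b=1-p,\quad(m_1,m_2)=(r,1-r),
\]
where $r\ge2$. Its central curve has linear form $K(ds+c)$, and its zeta function is a linear combination of $e_\gamma$ and $e_{1/r}$. The coefficient of $e_\gamma$ has a positive limit as $r\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The germ $y/(y-x^{K-1})$ has zeta function $e_1/K$, which settles $\gamma=1$. For $\gamma<1$, take $M>1/\gamma$ entries equal to $1$. Then
\[
\Phi_\gamma(1,\dots,1)=\Bigl(\frac{\gamma M}{\gamma M-1}+\frac{\gamma M}{1-\gamma}\Bigr)e_\gamma-\frac M{1-\gamma}\,e_1,
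\]
and the last term can be cancelled by the case $\gamma=1$. Also $\Phi_{1/m}(m,m)=(2/m)e_{1/m}^2$.

Part (ii) is a direct computation. In (iii), the coefficient of $e_\gamma$ is
\[
\frac\gamma{(\gamma M-1)(\gamma M+\gamma-1)}-\frac\gamma{1+\gamma}<0.
\]
In (iv), formula (\ref{star}) gives the coefficient
\[
\frac1{Kd}\Bigl(d+\frac p{1+(p-1)\gamma}+h_\gamma(r)+h_\gamma(1-r)\Bigr).
\]
Each of the last two terms tends to $-1$, and $d\ge2$.
\end{proof}

\heading{4. Germs in three or more variables}

\begin{lemma}\label{multiply}
Let $n\ge3$ and $W\in\cW_{n-1}$, and let $\Phi=\Phi_\gamma(m_1,\dots,m_r)$ come from a simple star. Then $a\Phi+t[e_\gamma W]_-\in\cZ_n$ for all $a,t>0$.
\end{lemma}
\begin{proof}
Graft $j$ copies of a germ with $T-1=W$ onto the central curve of the star. The resulting zeta function is $(\Phi+j[e_\gamma W]_-)/(qM)$. By varying $q$ and taking sums, we obtain every positive multiple of $\Phi+j[e_\gamma W]_-$. Choose $j>t/a$, take the multiple $t/j$, and add $(a-t/j)\Phi$.
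\end{proof}

\begin{proposition}\label{simple}
$\cZ_3$ contains $\Q e_\gamma$ for every $\gamma\in\Q_{>0}$.
\end{proposition}
\begin{proof}
Let $\gamma\ne1$. In Lemma \ref{multiply} we use $\Phi=\Phi_\gamma(1,\dots,1)$, which is a combination of $e_\gamma$ and $e_1$. For the star with $M=0$, $K=2$, $q=1$, $b=-p$ and a single multiplicity $m_1=1$, the function $T-1$ is
\[
W_p=\frac{p\,h(-p)+h(1)}{2p+1}.
\]
We have
\begin{equation}\label{Wp}
(2p+1)[e_\gamma W_p]_-=\Bigl(\frac\gamma{1-\gamma}-\frac{p^2\gamma}{1+p\gamma}\Bigr)e_\gamma+\frac1{\gamma-1}\,e_1.
\end{equation}
For $\gamma=1/2$ and $p=3$ this is $-\frac45e_{1/2}-2e_1$. Taking $a/t$ small in Lemma \ref{multiply}, we find a combination of $e_{1/2}$ and $e_1$ with two negative coefficients, all of whose positive multiples lie in $\cZ_3$. With Lemma \ref{stock}(i) this gives $\Q e_{1/2}+\Q e_1\subset\cZ_3$.

For arbitrary $\gamma\ne1$, the coefficient of $e_\gamma$ in (\ref{Wp}) is negative when $p$ is large. After cancelling the term in $e_1$, we obtain all negative multiples of $e_\gamma$.

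Positive multiples are given by Lemma \ref{stock}(i) if $\gamma<1$. If $\gamma>1$, choose $W\in\cW_2$ with $[W]_-=\Phi_\gamma(1,1)$. Then $[e_{1/2}W]_-$ is a combination of $e_{1/2}$, $e_1$ and $e_\gamma$. The coefficient of $e_\gamma$ is positive, by Lemma \ref{stock}(ii) and because $e_{1/2}(-\gamma)<0$. Apply Lemma \ref{multiply} with ratio $1/2$, and cancel the other two terms.
\end{proof}

\begin{lemma}\label{raise}
Let $n\ge3$. Suppose that some element of $\cZ_{n-1}$ has a pole of order $k\ge1$ at $-\gamma$ with leading coefficient $c$, and that its other poles are simple. Then for every $t>0$ the set $\cZ_n$ contains an element of
\[
tc\,e_\gamma^{k+1}+\Q e_\gamma^k+\dots+\Q e_\gamma.
\]
\end{lemma}
\begin{proof}
Write the given element as $[W]_-$, and apply Lemma \ref{multiply} with the function $\Phi$ of Lemma \ref{stock}(iii). The result has leading term $tc\,e_\gamma^{k+1}$ at $-\gamma$. Its other poles are simple, so Proposition \ref{simple} cancels them.
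\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main} for $n\ge3$]
By partial fractions it is enough to show that $\cZ_n$ contains:
\begin{enumerate}
\item[(A)] all multiples of $e_\gamma^k$ for $1\le k\le n-2$;
\item[(B)] all negative multiples of $e_\gamma^{n-1}$, and all positive multiples if $\gamma\notin\{2,3,\dots\}$;
\item[(C)] all positive multiples of $e_{1/m}^n$.
\end{enumerate}

Let $n=3$. Then (A) is Proposition \ref{simple}. By Lemma \ref{stock}, $\cZ_2$ contains a function with only simple poles and negative residue at $-\gamma$. If $\gamma\notin\{2,3,\dots\}$, it also contains one with positive residue. Lemma \ref{raise} gives the leading terms in (B), and (A) cancels the lower terms. Applied to $e_{1/m}^2$, Lemma \ref{raise} gives the leading terms in (C). Here the lower terms are cancelled by (A) and (B), since (B) allows both signs for $\gamma=1/m$.

Let $n\ge4$, and assume the three statements for $n-1$. The inclusion $\cZ_{n-1}\subset\cZ_n$ gives (A) for $k\le n-3$. Lemma \ref{raise}, applied to $\pm e_\gamma^{n-3}$, then gives (A) for $k=n-2$. Statements (B) and (C) follow in turn from their versions for $n-1$, by the same lemma and the same cancellation of lower terms.
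\end{proof}

\heading{5. Plane germs}

In the plane the largest pole cannot be cancelled. We must therefore create the other poles while changing its coefficient arbitrarily little. Fix a rational number $\beta\in(0,1]$, and put
\[
\cA=\{F\in\Q(s):F+\delta e_\beta\in\cZ_2\text{ for every }\delta>0\}.
\]
This is an additive semigroup, and it contains $\cZ_2$ by Lemma \ref{stock}(i). Moreover $F\in\cA$ whenever $F+\delta_je_\beta\in\cA$ for some sequence $\delta_j\to0$.

\begin{lemma}\label{tune}
For every compact interval $J\subset(\beta,\infty)$ there is a constant $C>0$ such that $t(Ce_\beta-e_\gamma)\in\cZ_2$ for all rational $\gamma\in J$ and all $t>0$.
\end{lemma}
\begin{proof}
For $\beta=1$ this follows from Lemma \ref{stock}(i) and (ii). Let $\beta<1$ and fix $M>2/\beta$. Take the simple star of ratio $\gamma$ with multiplicities $(M+1,-1)$. Split its branch of multiplicity $M+1$ into $M+1$ reduced branches, using $p=1$, $b=0$ and
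\[
q'=\frac{qM(\gamma-\beta)}{\beta(M+1)-1}.
\]
This is a positive integer for sufficiently divisible $q$, and the new central curve has ratio $\beta$. The pole $-1/(M+1)$ disappears. By (\ref{change}), the zeta function has the form
\[
\frac1{qM}\bigl(A(\gamma)e_\gamma+A'(\gamma)e_\beta+A''(\gamma)e_1\bigr),
\]
where $A,A',A''$ are continuous on $J$. Here $A<0$ is the coefficient in Lemma \ref{stock}(iii), and $A''<0$ because $\beta<1$. All positive multiples of this function lie in $\cZ_2$, by the scaling property. Lemma \ref{stock}(i) allows us to cancel the last term and to increase the middle one. So any $C>0$ bounding $A'/|A|$ on $J$ will do.
\end{proof}

The next splitting removes a branch of very high multiplicity at bounded cost.

\begin{lemma}\label{trim}
Let a branch of multiplicity $r$ meet a central curve with linear form $Ns+\nu$, where $N>0$. Suppose that $\gamma_\infty=\nu/(N+1)$ is different from $1$. Split the branch with $p=r$, $q=1$, $b=0$ and a single multiplicity $m_1=1$. For large $r$ this removes its contribution at $-1/r$ and adds
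\[
B_re_{\gamma_r}+C_re_1
\]
to the topological zeta function. For fixed $N,\nu$ and $r\to\infty$, we have $\gamma_r\to\gamma_\infty$, $B_r\to1/(N+1)$ and $C_r\to0$.
\end{lemma}
\begin{proof}
The new linear form is $r(N+1)(s+\gamma_r)$ with $\gamma_r=(\nu+1/r)/(N+1)$. By (\ref{change}),
\[
B_r=\frac{h_{\gamma_r}(1)-r\,h_{\gamma_r}(r)}{r(N+1)},\qquad
C_r=\frac1{r(N+1)(\gamma_r-1)},
\]
and $h_{\gamma_r}(r)\to-1$.
\end{proof}

Suppose that a star has ratio $\gamma=\nu/N>\beta$. By scaling $K$ and $q$ we can make $N$ so large that $\beta<\gamma_\infty<\gamma$ and $\gamma_\infty\ne1$. We do this whenever we apply Lemma \ref{trim}, before letting $r$ grow.

\begin{proposition}\label{plane}
Let $\gamma>\beta$ be rational. Then $\cA$ contains all negative multiples of $e_\gamma$. If $\gamma\notin\{2,3,\dots\}$, it also contains all positive multiples.
\end{proposition}
\begin{proof}
\emph{Negative multiples.} Fix $M>1/\gamma$. Take a simple star of ratio $\gamma$ with one multiplicity $r$ and with $r-M$ multiplicities $-1$. Its central linear form $Ns+\nu$ does not depend on $r$. The coefficient of $e_\gamma$ is
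\[
-A_r=\frac1N\Bigl(\frac{\gamma M}{\gamma M-1}+h_\gamma(r)-\frac{(r-M)\gamma}{1+\gamma}\Bigr),
\]
so $A_r\to+\infty$. Lemma \ref{trim} produces the zeta function
\[
Z_r=-A_re_\gamma+B_re_{\gamma_r}+C_re_1,
\]
and $tZ_r\in\cZ_2$ for a dense set of $t>0$.

For large $r$, the numbers $B_r$ are positive and bounded, and the $\gamma_r$ lie in a compact subinterval of $(\beta,\infty)$. We cancel the second term by Lemma \ref{tune}. If $\beta<1$, we cancel the third term by Lemma \ref{tune} or Lemma \ref{stock}(i), according to its sign. If $\beta=1$, the third term is already a bounded multiple of $e_\beta$. Hence there is a constant $C'$, independent of $r$, such that
\[
t(-A_re_\gamma+C'e_\beta)\in\cZ_2
\]
for a dense set of $t>0$.

Given $c>0$, choose such a value $t_r$ with $c-1/r<t_rA_r<c$. Add $(c-t_rA_r)(Ce_\beta-e_\gamma)$, with $C$ as in Lemma \ref{tune}. We obtain $-ce_\gamma+\delta_re_\beta\in\cZ_2$ with $\delta_r\to0$. Thus $-ce_\gamma\in\cA$.

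\emph{Positive multiples.} For $\gamma\le1$ use Lemma \ref{stock}(i). For non-integral $\gamma>1$, apply Lemma \ref{trim} to the star of Lemma \ref{stock}(iv). This gives
\[
A_re_\gamma+B_re_{\gamma_r}+C_re_1\in\cZ_2,
\]
where now $A_r$ has a positive limit. Given $c>0$, fix an integer $j$ with $jA_r>c$ for all large $r$, and take the sum of $j$ copies. By the first part we may subtract $jB_re_{\gamma_r}$ and $(jA_r-c)e_\gamma$ without leaving $\cA$. Hence $ce_\gamma+jC_re_1\in\cA$. If $\beta<1$, we already know that $\Q e_1\subset\cA$. If $\beta=1$, we let $r\to\infty$ and use $C_r\to0$. In both cases $ce_\gamma\in\cA$.
\end{proof}

\begin{lemma}\label{double}
Let $\beta=1/m$. Then $c_2e_\beta^2+c_1e_\beta\in\cZ_2$ for all $c_2>0$ and all $c_1\in\Q$.
\end{lemma}
\begin{proof}
Write $\lambda=ms+1$. The simple star with $K=q=2$ and multiplicities $(m,m,m,-m)$ has central linear form $4\lambda$. Its zeta function is
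\[
\Bigl[\frac{2+3h(m)+h(-m)}{4\lambda}\Bigr]_-=\frac3{4\lambda^2}-\frac3{8\lambda}.
\]
Let $p\ge3$ be odd. Split each of the three branches of multiplicity $m$, using $p$, $q=2$, $b=m(1-p)$ and a single multiplicity $m$. The new central linear forms equal $(4p+2)\lambda$. Since $p\,h_\beta(b)=1-p$, each splitting adds $-(p-1)/((4p+2)\lambda^2)$ to the zeta function. Thus
\[
\frac9{4(2p+1)\lambda^2}-\frac3{8\lambda}\in\cZ_2.
\]
Take so many copies that the coefficient of $e_\beta$ in their sum is less than $c_1$. Then choose $p$ so large that the coefficient of $e_\beta^2$ is less than $c_2$. Lemma \ref{stock}(i) supplies the two differences.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main} for $n=2$]
The germ $x/x$ gives $Z=0$. Let $Z\ne0$ satisfy (a)--(d), and let $-\beta$ be its largest pole. Write $Z=Z_\beta+F$, where $Z_\beta$ is the principal part at $-\beta$.

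By (b) and Lemma \ref{stock}(i), the terms of order two in $F$ lie in $\cZ_2$. By (b) and (c), the coefficient of $e_\gamma$ in $F$ is at most zero for $\gamma\in\{2,3,\dots\}$. So the terms of order one lie in $\cA$, by Proposition \ref{plane}. Hence $F\in\cA$.

If $Z_\beta=ce_\beta$, then $c>0$ by (d), and $Z\in\cZ_2$ by the definition of $\cA$. If $-\beta$ is a double pole, then $Z=(Z_\beta-e_\beta)+(F+e_\beta)$. The first summand lies in $\cZ_2$ by (b) and Lemma \ref{double}, and the second because $F\in\cA$.
\end{proof}

Since we have realized all these functions inside the semigroups $\cZ_n$, we can cancel poles while keeping the part of the resolution that produced them.

\begin{corollary}\label{cancel}
\begin{enumerate}
\item[(i)] Let $\Sigma$ be a finite set of non-integral negative rational numbers. There are an integer $m\ge1$ and a plane meromorphic germ $f$ with $Z_{top,f}=1/(ms+1)$, such that for each $s_0\in\Sigma$ some exceptional curve makes a nonzero contribution to the residue at $s_0$.
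\item[(ii)] Let $n\ge3$ and let $g$ be any balanced germ in $n-1$ variables. There is a germ $f$ in $n$ variables with $Z_{top,f}=0$ whose pull-back to a modification equals, in suitable coordinates at some point, $g$ times a unit.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) For each $-\gamma\in\Sigma$ take the star of Lemma \ref{stock}(iii), and let $f_1$ be the product of these stars, placed in distinct tangent directions. The poles of $Z_{top,f_1}$ are simple and non-integral. For large $m$, the function $1/(ms+1)-Z_{top,f_1}$ satisfies (a)--(d), so it is the zeta function of a balanced germ $f_2$. Take $f=f_1f_2$, again with distinct tangent directions.

(ii) By necessity in Theorem \ref{main} for $n-1$ variables, the function $-\frac12Z_{top,g}$ satisfies (a)--(d) for $n$ variables. So it lies in $\cZ_n$. In the construction that realizes it, graft in addition the germ $g$ onto the first exceptional curve, whose linear form is $2$. By Lemma \ref{graft}, this adds $\frac12Z_{top,g}$.
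\end{proof}

\end{document}
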